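\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\ol}{\overline}

\begin{document}

\title[Stability for an $L^2$ critical Boltzmann equation]{Uniqueness and quantitative stability for an $L^2$ critical Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Boltzmann's equation in the plane, with constant collision kernel, is locally well-posed for all non-negative data in $L^2\cap L^p$, $p<3/2$. No regularity and no moments are required. Near a moving Maxwellian of any size the solution is global and scatters. The perturbation is allowed an $L^2$ size which does not depend on the Maxwellian, and an $L^p$ size which is a fixed negative power of its amplitude. Schwartz data scatter in the Schwartz class. The exponent $3/2$ is sharp: any solution can be extinguished arbitrarily quickly by a perturbation which is arbitrarily small in $L^{3/2}\cap L^\infty$. As a consequence, the data of global smooth scattering solutions are dense among the non-negative functions in $L^2$.
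\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the Cauchy problem
\begin{equation}\label{BE}
(\partial_t+v\cdot\nabla_x)f=Q^+(f,f)-f\rho_f,\qquad f(0)=f_0,
\end{equation}
for a non-negative function of $t\ge0$ and $x,v\in\R^2$. This is Boltzmann's equation with a constant collision kernel. The spatial density is $\rho_f=\int f\,dv$, and the gain term is the symmetric bilinear operator
\[
Q^+(g,h)(v)=\frac1{2\pi}\int_{\R^2\times\mathbb S^1}g(v')h(v_*')\,dv_*\,d\sigma,
\]
where
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
For $a,b,c>0$ the \emph{moving Maxwellian}
\begin{equation}\label{maxw}
m(t,x,v)=a\exp\left(-b|v|^2-c|x-tv|^2\right),\qquad m_0=m(0),
\end{equation}
solves the free transport equation and satisfies $Q^+(m,m)=m\rho_m$, so it also solves \eqref{BE}.

Chen, Denlinger and Pavlovi\'c \cite{CDP} proved that all data sufficiently near $m_0$ give rise to global scattering solutions. Nearness is measured in the scaling-critical space $L^2$ and through six moments of order at most two. Their proof is by compactness, in a class of renormalized solutions which they call $(*)$-solutions. It leaves open whether the solution is unique for rough data, even for a short time. It also gives no bound on the size of the neighborhood, or on the distance from the solution to $m$. We prove uniqueness and supply both bounds. We also replace the moment conditions by an integrability condition whose exponent is sharp.

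\subsection{The loss term and the entropy.}
The loss term does not satisfy the $L^2$ estimate of the gain term, and we do not try to estimate it in $L^2$. In the equation for the difference $w$ of two solutions, one part of the loss term has a favorable sign. The other part, $f\rho_w$, obeys the same Young inequality as the gain term, provided that $w$ is measured in $L^1_v$. The Strichartz estimate needed for $\rho_w$ holds for data in $L^p$ when $p<3/2$. Thus differences can be estimated in $L^p$, with constants which involve only a critical norm of the two solutions.

Near a large Maxwellian this argument alone gives a neighborhood which is exponentially small in the amplitude. The relative entropy suffers no such loss, but it is infinite for a general $L^p$ perturbation. We therefore set aside the particles which are too fast or too distant to have much chance of colliding with the Maxwellian, and estimate the entropy of the rest.

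\subsection{Scale invariance.}
For $\lambda,\mu>0$, equation \eqref{BE} is preserved by
\begin{equation}\label{scale}
f\longmapsto\frac1{\lambda\mu}f\Big(\frac{\mu t}\lambda,\frac x\lambda,\frac v\mu\Big).
\end{equation}
This map preserves the norms of $L^2_{x,v}$ and $L^3_tL^3_xL^{3/2}_v$, and multiplies the norm of $L^p_{x,v}$ by $(\lambda\mu)^{2/p-1}$. With $\lambda=\sqrt c$ and $\mu=\sqrt b$ it sends $m_0$ to $Ae^{-|x|^2-|v|^2}$, where
\[
A=\frac a{\sqrt{bc}}=\frac2\pi\|m_0\|_{L^2}.
\]
The \emph{amplitude} $A$ is the only scale-invariant parameter of the Maxwellian. It plays the role of an inverse Knudsen number.

\subsection{Summary of results.}
Theorem \ref{thm:wp} gives local existence, uniqueness and continuous dependence for data of any size in $L^2\cap L^p$. In particular, $(*)$-solutions are unique up to their breakdown time. Part One of the main theorem gives global existence and scattering when $f_0-m_0$ is below a fixed constant in $L^2$, and of size $(1+A)^{-12}$ in $L^p$. The mass and energy may be infinite. Part Two shows that Schwartz solutions scatter in the Schwartz class, whereas \cite{CDP} controls Schwartz seminorms on bounded time intervals. Part Three shows that stability fails completely at $p=3/2$.

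\subsection{Comparison with earlier work.}
Solutions near large moving Maxwellians, for perturbations in weighted $L^\infty$ spaces, go back to Toscani \cite{To}; see also \cite{AG}. A scattering theory for Maxwellians of small mass is developed in \cite{BGGL}. Stability for non-cutoff kernels is proved in \cite{HL}, and the linearized Landau equation is treated in \cite{CL}. For perturbations of critical regularity, \cite{CDP} is the closest result known to us.

Strichartz estimates were brought to Boltzmann's equation by Ars\'enio \cite{Ar}, and applied to the gain-only equation in \cite{HJ17}. For \eqref{BE}, data which are small in $L^2$ were treated in \cite{CDP21} under additional assumptions of regularity and decay; see \cite{CSZ} for three dimensions. The idea of controlling the loss term by a second Lebesgue norm is due to He and Jiang \cite{HJ}, who used $L^3\cap L^{15/8}$ for small data and soft potentials in three dimensions; see also \cite{HJKL}. Our local theory is a large-data counterpart for \eqref{BE}, carried up to the sharp exponent.

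Taking the supremum along characteristics is in the tradition of \cite{KS,IS}. Small relative entropy has been combined with Duhamel's formula, near spatially uniform Maxwellians and in $L^\infty$, in \cite{Guo,DHWY}. Our decomposition of the solution is reminiscent of the splitting method of \cite{GMM}. The mechanism in Part Three, depletion by fast beams, was discovered by X.~Chen and Holmer \cite{CH} and developed in \cite{CSZ2,CGSZ} to prove ill-posedness in Sobolev spaces. Here we use it at the limiting Lebesgue exponent, against an arbitrary datum and for all positive times.

\section{Organization of this paper}

Section \ref{sec:not} fixes the notation and Section \ref{sec:main} states the results. The bilinear estimates of Section \ref{sec:disp} lead to the well-posedness theory in Section \ref{sec:wp}. Sections \ref{sec:maxw} and \ref{sec:ent} contain the estimates which are specific to a Maxwellian. The three parts of the main theorem are proved in Sections \ref{sec:I}, \ref{sec:II} and \ref{sec:III}.

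\section{Notation}\label{sec:not}

We fix an exponent
\[
\tfrac43\le p<\tfrac32
\]
and denote its conjugate by $p'$. The lower bound is only a convenience, since $L^2\cap L^\alpha\subset L^2\cap L^{4/3}$ for $1\le\alpha<4/3$. Constants $C$ depend only on $p$ unless otherwise indicated.

We write $z=(x,v)$, $\jt=(1+t^2)^{1/2}$ and $h_\pm=\max(\pm h,0)$. The norm of $L^\alpha=L^\alpha(\R^4_z)$ is $\|\cdot\|_\alpha$, and the norm of $L^k(\R^2_v)$ is $|\cdot|_k$. The Schwartz class on $\R^4$ is $\mathcal S$. For functions $\phi(z)$ and $h(t,z)$, and a time interval $I$, put
\begin{gather*}
\T\phi(t,x,v)=\phi(x-tv,v),\qquad h^\#(t,x,v)=h(t,x+tv,v),\\
\V_Ih=\int_Ih^\#\,dt,\qquad \ol h_I=\sup_{t\in I}|h^\#(t)| .
\end{gather*}
Densities $\rho_h$ are regarded as functions of $(t,x,v)$ in these formulas. We have $|h|\le\T\ol h_I$ on $I$, and
\begin{equation}\label{dual}
\int\phi\,\V_Ih\,dz=\int_I\int h\,\T\phi\,dz\,dt .
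\end{equation}
We use two mixed Lebesgue spaces on $I\times\R^2\times\R^2$:
\[
S(I)=L^3_tL^3_xL^{3/2}_v,\qquad Y(I)=L^{q_0}_tL^{r_0}_xL^1_v,
\]
where $1/q_0=2-2/p$ and $1/r_0=2/p-1$. The interval is omitted when it is clear from the context.

\section{Main result}\label{sec:main}

\subsection{Preliminary remarks.}
The exponent $3/2$ can be seen in a simple example. Consider particles of speed comparable to $V\gg1$, arriving from all directions, which cross the unit disc during a unit interval of time. They fill a region of phase space of volume about $V^3$. If their distribution has height $V^{-2}$, they produce a density of order one in the disc, and should remove a fixed fraction of whatever lies there. The $L^\alpha$ norm of this distribution is about $V^{3/\alpha-2}$, which is small when $\alpha>3/2$. Part Three makes this example rigorous, and includes the endpoint.

\subsection{Results.}

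\begin{definition}
Let $0\le f_0\in L^2\cap L^p$. A measurable function $f\ge0$ is a \emph{solution} on $[0,T)$ if $f\in S(J)$ for every compact $J\subset[0,T)$ and if, for almost every $z$,
\[
f^\#(t,z)=f_0(z)+\int_0^t\big(Q^+(f,f)-f\rho_f\big)^\#(s,z)\,ds\qquad(0\le t<T),
\]
the gain and loss terms being separately integrable. A global solution \emph{scatters} in a given space if $f^\#(t)$ converges in that space as $t\to\infty$.
\end{definition}

Every non-negative distributional solution which is locally in $S$ has this form after modification on a null set \cite{DL}.

\begin{theorem}\label{thm:wp}
Let $0\le f_0\in L^2\cap L^p$.
\begin{enumerate}
\item There is a solution $f$ on an interval $[0,\Tm)$ such that every solution with datum $f_0$ is a restriction of $f$. It is a distributional solution, and it is continuous in time with values in $L^2\cap L^p$.
\item The norm $\|f\|_{S([0,\Tm))}$ is finite if and only if $\Tm=\infty$ and $f$ scatters in $L^2$. In that case $f$ also scatters in $L^p$.
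\item Suppose that $I=[0,T)$, $T\le\Tm$, and $\|f\|_{S(I)}<\infty$. Let $0\le f_{0,n}\to f_0$ in $L^2\cap L^p$. Then for large $n$ the solutions $f_n$ exist on $I$, are bounded in $S(I)$, and converge to $f$ in $L^2\cap L^p$ uniformly on $I$. In particular, the data of global scattering solutions form a relatively open set.
\item If $(1+|z|^2)f_0\in L^1$, every $(*)$-solution with datum $f_0$ has breakdown time $T^*=\Tm$ and equals $f$ on $[0,T^*)$.
\end{enumerate}
\end{theorem}

\begin{theorem*}\emph{(Main Theorem, Part One)}
There are constants $\varepsilon,C>0$, depending only on $p$, with the following property. Let $m$ be any moving Maxwellian \eqref{maxw}, let $0\le f_0\in L^2\cap L^p$, and set
\begin{gather*}
\Lambda=1+\frac a{\sqrt{bc}},\qquad
\gamma=\|\T(f_0-m_0)_+\|_{S([0,\infty))},\\
\kappa=(bc)^{\frac1p-\frac12}\|f_0-m_0\|_p .
\end{gather*}
Suppose that
\begin{equation}\label{hyp}
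\gamma\le\varepsilon,\qquad\kappa\le\varepsilon\Lambda^{-12}.
\end{equation}
(The first condition holds whenever $\|f_0-m_0\|_2\le\varepsilon/C$.) Then the unique solution of \eqref{BE} is global, scatters in $L^2\cap L^p$, and satisfies
\begin{equation}\label{stab}
\sup_{t\ge0}\|f(t)-m(t)\|_2\le\|f_0-m_0\|_2+C\big(\gamma^2+\Lambda^2\kappa^{1/6}\big).
\end{equation}
If $\tilde f_0$ also satisfies these hypotheses, then
\begin{equation}\label{lipM}
\sup_{t\ge0}\|f(t)-\tilde f(t)\|_p\le e^{C\Lambda^3}\|f_0-\tilde f_0\|_p .
\end{equation}
\end{theorem*}

\begin{remark}
This contains the first part of the main theorem of \cite{CDP}. Normalize $b=c=1$ and take $p=4/3$. Since $\|\phi\|_{4/3}^2\le\|\phi\|_1\|\phi\|_2$, condition \eqref{hyp} follows from
\[
\|f_0-m_0\|_2\le\varepsilon'\Lambda^{-24}(\Lambda+\|f_0\|_1)^{-1}
\]
with an absolute constant $\varepsilon'$. Thus the six moment conditions can be replaced by any upper bound for the mass.
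\end{remark}

\begin{remark}
The perturbation may be arbitrarily large in $L^2$. Take $n^{-2/5}$ times the sum of $n$ translates in $x$ of a fixed bump function. If they are far enough apart, the $L^2$ norm is comparable to $n^{1/10}$ and $\gamma$ is comparable to $n^{-1/15}$. Rescaling the perturbation by \eqref{scale} then makes $\kappa$ small without changing either quantity.
\end{remark}

\begin{theorem*}\emph{(Main Theorem, Part Two)}
Let $0\le f_0\in\mathcal S$, and suppose that the solution is global and scatters in $L^2$, as it does under \eqref{hyp}. Then $f\in C^1([0,\infty),\mathcal S)$, and there is $f_{+\infty}\in\mathcal S$ such that
\[
f^\#(t)-f_{+\infty}=O(\jt^{-1})
\]
in every Schwartz seminorm.
\end{theorem*}

\begin{theorem*}\emph{(Main Theorem, Part Three)}
Let $0\le h_0\in L^2\cap L^p$ be arbitrary. There are non-negative functions $g_n\in C_c^\infty(\R^4)$, tending to zero in $L^{3/2}\cap L^\infty$, such that the solutions $f_n$ with data $h_0+g_n$ are global, scatter, and satisfy
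\[
\lim_{n\to\infty}\ \sup_{t\ge\tau}\|f_n(t)\|_2=0\qquad\text{for every }\tau>0 .
\]
\end{theorem*}

Taking $h_0=m_0$, we see that \eqref{stab} fails if $\kappa$ is measured in $L^\alpha$ for any $\alpha\ge3/2$, however small the perturbation is required to be. Taking $h_0\in C_c^\infty$ and using Part Two, we obtain:

\begin{corollary}
The non-negative data in $C_c^\infty(\R^4)$ whose solutions are global and scatter in $\mathcal S$ are dense among the non-negative functions in $L^2$.
\end{corollary}

\begin{remark}
We do not claim that the power $12$ is optimal. Part Three disproves stability at $p=3/2$, not global existence. Uniqueness is asserted among solutions which are locally in $S$, and not among all renormalized solutions.
\end{remark}

\section{Dispersive estimates}\label{sec:disp}

\subsection{Strichartz estimates.}

\begin{lemma}\label{lem:str}
Let $1\le k<r<\infty$, $\frac1q=\frac1k-\frac1r$ and $\frac2\alpha=\frac1k+\frac1r$. If $q>\alpha$, then
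\[
\|\T\phi\|_{L^q_tL^r_xL^k_v}\le C_{k,r}\|\phi\|_\alpha .
\]
\end{lemma}
\begin{proof}
The case $\alpha=2$ is the estimate of Castella and Perthame \cite{CP}; see also \cite[Section 7.1]{CDP}. The general case follows by applying it to $|\phi|^{\alpha/2}$, with exponents $\frac2\alpha(q,r,k)$.
\end{proof}

Let $Z=L^{q_1}_tL^{r_1}_xL^3_v$, where $1/q_1=2/p-4/3$ and $1/r_1=5/3-2/p$. The lemma gives
\begin{equation}\label{str}
\|\T\phi\|_S\le C\|\phi\|_2,\qquad
\|\T\phi\|_Y\le C_0\|\phi\|_p,\qquad
\|\T\phi\|_Z\le C\|\phi\|_{p'} .
\end{equation}
The condition $q>\alpha$ reads $p<3/2$ in the second estimate, and $p>9/7$ in the third. It follows that
\begin{equation}\label{env}
\|h\|_{S(I)}\le C\|\ol h_I\|_2,\qquad
\|h\|_{Y(I)}\le C_0\|\ol h_I\|_p,\qquad
\|\rho_h\|_{L^2(I\times\R^2)}\le C\|\ol h_I\|_{4/3},
\end{equation}
the last being the case $p=4/3$ of the second.

\subsection{The basic estimates.}
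The next inequality is a special case of \cite{ACG}. We include its short proof, since we need the exponent $1$.

\begin{lemma}\label{lem:young}
Let $1\le k_1,k_2<2$ and $1\le k_3\le\infty$, with $\sum1/k_i=2$. For non-negative functions of $v$,
\[
\int Q^+(g,h)\phi\,dv\le C_{k_1,k_2}|g|_{k_1}|h|_{k_2}|\phi|_{k_3}.
\]
\end{lemma}
\begin{proof}
Identify $\R^2$ with $\mathbb C$ and put $\zeta_\pm=(1\pm e^{i\theta})/2$. After the exchange of pre- and post-collisional velocities, the left side is
\[
\frac1{2\pi}\int_0^{2\pi}\iint g(v)h(v_*)\phi(\zeta_+v+\zeta_-v_*)\,dv\,dv_*\,d\theta .
\]
Use $\zeta_+v$ and $\zeta_-v_*$ as variables. Young's inequality bounds the inner integral by
\[
|\cos(\theta/2)|^{-2/k_1'}\,|\sin(\theta/2)|^{-2/k_2'}\,|g|_{k_1}|h|_{k_2}|\phi|_{k_3},
\]
which is integrable in $\theta$ because $k_1',k_2'>2$.
\end{proof}

\begin{proposition}
On any time interval, for $g,h\ge0$,
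\begin{align}
\|\V Q^+(g,h)\|_2&\le C\|g\|_S\|h\|_S,\label{b2}\\
\|\V Q^+(g,h)\|_p+\|\V(g\rho_h)\|_p&\le C\|g\|_S\|h\|_Y .\label{bp}
\end{align}
\end{proposition}
\begin{proof}
We use \eqref{dual} with $\phi\ge0$. Lemma \ref{lem:young} with exponents $(\frac32,\frac32,\frac32)$, followed by H\"older's inequality in $(t,x)$, gives
\[
\int\phi\,\V Q^+(g,h)\,dz\le C\|g\|_S\|h\|_S\|\T\phi\|_S .
\]
Lemma \ref{lem:young} with exponents $(\frac32,1,3)$ for the gain term, and H\"older's inequality for the loss term, give
\[
\int\big(Q^+(g,h)+g\rho_h\big)\T\phi\,dv\le C|g|_{3/2}|h|_1|\T\phi|_3 .
\]
Since $\frac13+\frac1{q_0}+\frac1{q_1}=\frac13+\frac1{r_0}+\frac1{r_1}=1$, the integral of the right side in $(t,x)$ is at most $C\|g\|_S\|h\|_Y\|\T\phi\|_Z$. Now apply \eqref{str}.
\end{proof}

Taking $g=\T\phi$ in \eqref{bp}, we get
\begin{equation}\label{depth}
\|\phi\,\V\rho_h\|_p\le C\|\T\phi\|_S\|h\|_Y\le C\|\phi\|_2\|h\|_Y .
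\end{equation}
In particular, $\V\rho_h$ is finite almost everywhere when $0\le h\in Y$.

\section{Existence, uniqueness and scattering}\label{sec:wp}

\subsection{A priori bounds.}
For an interval $I=[t_0,t_1)$, a datum $\phi\ge0$ and a function $0\le g\in S(I)\cap Y(I)$, define
\[
\Phi_\phi(g)^\#(t)=e^{-\int_{t_0}^t\rho_g^\#}\phi+\int_{t_0}^te^{-\int_s^t\rho_g^\#}\,Q^+(g,g)^\#(s)\,ds .
\]
This is bounded by $P_g=\phi+\V_IQ^+(g,g)$.

\begin{lemma}\label{lem:apriori}
Let $f$ be a solution on $I=[0,T)$, $T\le\infty$, with $\|f\|_{S(I)}<\infty$. Then $\ol f$, $\V Q^+(f,f)$ and $\V(f\rho_f)$ belong to $L^2\cap L^p$. Moreover $f=\Phi_{f_0}(f)$, and $f^\#$ is continuous into $L^2\cap L^p$ and has a limit in that space as $t\uparrow T$.
\end{lemma}
\begin{proof}
By \eqref{b2}, $\ol f\le f_0+\V Q^+(f,f)\in L^2$. Divide $I$ into finitely many intervals $J=[t_0,t_1)$ on which $\|f\|_{S(J)}$ is so small that the positive linear operator
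\[
K\phi=\V_JQ^+(f,\T\phi)
\]
has norm at most $1/2$ on both $L^2$ and $L^p$. This is possible by \eqref{str}, \eqref{b2} and \eqref{bp}. We have $\ol f_J\le f^\#(t_0)+K\ol f_J$, and $K^n\ol f_J\to0$ in $L^2$. Hence $\ol f_J\le\sum_{n\ge0}K^nf^\#(t_0)$. By induction over the intervals, $\ol f_I\in L^p$.

Now $f\in Y(I)$, so $\V Q^+(f,f)\in L^p$ and $\V\rho_f$ is finite almost everywhere. An integrating factor gives $f=\Phi_{f_0}(f)$. Since $f\ge0$, we also have $\V(f\rho_f)\le f_0+\V Q^+(f,f)$. Thus $f^\#(\cdot,z)$ is continuous and has a limit at $T$ for almost every $z$. The remaining assertions follow by dominated convergence.
\end{proof}

\subsection{Uniqueness.}

\begin{proposition}\label{prop:lip}
If $f,\tilde f\in S(I)$ are solutions on $I=[0,T)$, then $w=f-\tilde f$ satisfies
\[
\|\ol w\|_p\le\exp\big(C(1+\|f\|_S+\|\tilde f\|_S)^3\big)\,\|w(0)\|_p .
\]
\end{proposition}
\begin{proof}
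Along almost every characteristic,
\[
\partial_tw^\#+\rho_{\tilde f}^\#w^\#=\big(Q^+(f+\tilde f,w)-f\rho_w\big)^\# .
\]
Since $\rho_{\tilde f}\ge0$, on $J=[t_0,t_1)$ we have
\[
\ol w_J\le|w^\#(t_0)|+\V_J\big(Q^+(f+\tilde f,|w|)+f\rho_{|w|}\big).
\]
By \eqref{env} and \eqref{bp},
\[
\|\ol w_J\|_p\le\|w(t_0)\|_p+C\|f+\tilde f\|_{S(J)}\|\ol w_J\|_p ,
\]
and the left side is finite by Lemma \ref{lem:apriori}. We can divide $I$ into at most $C(1+\|f+\tilde f\|_S^3)$ intervals on which the last coefficient is at most $1/2$. The norm at most doubles on each of them.
\end{proof}

\subsection{Existence.}
For $\alpha,\beta\ge0$ we have $|e^{-\alpha}-e^{-\beta}|\le\min(1,|\alpha-\beta|)$. Changing first the exponential factors, and then the datum and the source, we obtain
\begin{equation}\label{diff}
\begin{split}
\ol{\Phi_\phi(g)-\Phi_{\tilde\phi}(\tilde g)}\le{}&|\phi-\tilde\phi|+\V Q^+(g+\tilde g,|g-\tilde g|)\\
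&+P_g\min\big(1,\V\rho_{|g-\tilde g|}\big).
\end{split}
\end{equation}

\begin{lemma}\label{lem:local}
For all sufficiently small $\eta>0$, depending only on $p$, the following holds. Let $I=[t_0,t_1)$ with $t_1\le\infty$, and let $0\le\phi\in L^2\cap L^p$ satisfy $\|\T\phi\|_{S(I)}\le\eta$. Then there is a solution on $I$ with $f^\#(t_0)=\phi$, and
\[
\|f\|_{S}\le2\|\T\phi\|_{S},\qquad\|\ol f\|_p\le2\|\phi\|_p,\qquad\|\ol f\|_2\le\|\phi\|_2+C\|\T\phi\|_{S}^2 .
\]
\end{lemma}
\begin{proof}
The set
\[
\mathcal X=\{g\ge0:\ \|g\|_S\le2\|\T\phi\|_S,\ \ \|g\|_Y\le2C_0\|\phi\|_p\}
\]
is closed in $Y(I)$ by Fatou's lemma. For $g\in\mathcal X$ and small $\eta$, estimates \eqref{str}, \eqref{b2} and \eqref{bp} give
\begin{gather*}
\|\T P_g\|_S\le(1+C\eta)\|\T\phi\|_S\le2\|\T\phi\|_S,\\
\|P_g\|_p\le(1+C\eta)\|\phi\|_p\le2\|\phi\|_p .
\end{gather*}
Hence $\Phi_\phi$ maps $\mathcal X$ into itself. By \eqref{diff}, \eqref{bp} and the first inequality in \eqref{depth},
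\[
\|\Phi_\phi(g)-\Phi_\phi(\tilde g)\|_Y\le C\big(\|g+\tilde g\|_S+\|\T P_g\|_S\big)\|g-\tilde g\|_Y\le C\eta\|g-\tilde g\|_Y .
\]
So $\Phi_\phi$ is a contraction. Its fixed point is a solution, and the stated bounds follow from $\ol f\le P_f$.
\end{proof}

We fix $\eta$ small enough for this lemma, and for the absorption of the terms $C\eta$ which occur below.

\subsection{Proof of Theorem \ref{thm:wp}.}
(1) We have $\|\T f_0\|_{S([0,T))}\to0$ as $T\to0$, so Lemma \ref{lem:local} gives a local solution. Proposition \ref{prop:lip} gives uniqueness, and hence a maximal solution. Continuity in time, and local integrability of the collision terms, follow from Lemma \ref{lem:apriori} and the strong continuity of free transport.

(2) If the norm is finite, $f^\#(t)$ has a limit in $L^2\cap L^p$ as $t\uparrow\Tm$. If $\Tm$ were finite, Lemma \ref{lem:local} would extend the solution. So $\Tm=\infty$ and $f$ scatters. Conversely, suppose that $f^\#(t)\to f_{+\infty}$ in $L^2$. For large $t_0$,
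\[
\|\T(f^\#(t_0))\|_{S([t_0,\infty))}\le\|\T f_{+\infty}\|_{S([t_0,\infty))}+C\|f^\#(t_0)-f_{+\infty}\|_2\le\eta ,
\]
so $f\in S([t_0,\infty))$ by Lemma \ref{lem:local} and uniqueness.

(3) Since $\ol f_I\in L^2$, we can divide $I$ into finitely many intervals $J=[t_0,t_1)$ with $\|\T\ol f_I\|_{S(J)}\le\eta/2$. Put $w_n=f_n-f$, and suppose inductively that $w_n^\#(t_0)\to0$ in $L^2\cap L^p$. For large $n$, Lemma \ref{lem:local} shows that $f_n$ exists on $J$, with $\|f_n\|_{S(J)}\le2\eta$. By Proposition \ref{prop:lip}, $\ol{w_n}\to0$ in $L^p$, where the supremum is over $J$. By \eqref{diff},
\[
\|\ol{w_n}\|_2\le\|w_n(t_0)\|_2+C\eta\|\ol{w_n}\|_2+\big\|P_f\min(1,\V\rho_{|w_n|})\big\|_2 .
\]
The function in the last norm tends to zero in $L^p$ by \eqref{depth}, and it is dominated by the fixed function $P_f\in L^2$. It therefore tends to zero in $L^2$. Absorbing the middle term completes the induction.

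(4) We quote the following from \cite[Sections 13 and 15]{CDP}. For such $f_0$ a $(*)$-solution exists. Every $(*)$-solution $\tilde f$ belongs to $C([0,\infty),L^1)$. On $[0,T^*)$ it is a distributional solution which is locally in $S$. If $T^*<\infty$, then $\tilde f\notin C([0,T^*],L^2)$.

By (1), $T^*\le\Tm$ and $\tilde f=f$ on $[0,T^*)$. If $T^*<\Tm$, the two functions also agree at $T^*$ by continuity. Then $\tilde f\in C([0,T^*],L^2)$, a contradiction. \qed

\section{Estimates for the Maxwellian}\label{sec:maxw}

In Sections \ref{sec:maxw}--\ref{sec:I} we normalize $b=c=1$, so that $m^\#=m_0=Ae^{-|z|^2}$ and $\Lambda=1+A$. Completing the square in $v$ gives
\begin{equation}\label{mnorm}
\rho_m=\pi A\jt^{-2}e^{-|x|^2/\jt^2},\qquad
\|m(t)\|_{L^r_xL^k_v}=C_{r,k}A\jt^{\frac2r-\frac2k}.
\end{equation}

\subsection{Fast and distant particles.}

\begin{lemma}\label{lem:far}
Let $\chi$ be the indicator function of $\{|z|>R\}$. If $G\ge0$ and $\ol G=\chi\ol G$, then
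\[
\|\chi\V Q^+(m,G)\|_p\le CAR^{-1}\|\ol G\|_p .
\]
\end{lemma}
\begin{proof}
The substitution $t=\tan s$ gives
\[
\V_\R\rho_m(z)=\pi A\int_{-\pi/2}^{\pi/2}e^{-|x\cos s+v\sin s|^2}\,ds .
\]
The Gram matrix of $x$ and $v$ has trace $|z|^2$, so it has an eigenvalue of size at least $|z|^2/2$. Therefore $|x\cos s+v\sin s|^2\ge\frac12|z|^2\cos^2(s-s_0)$ for some $s_0$, and $\V_\R\rho_m\le CA/|z|$.

Let $\phi=\chi\phi\ge0$. By Lemma \ref{lem:young} with exponents $(1,p,p')$, H\"older's inequality and \eqref{dual},
\begin{align*}
\int\phi\,\V Q^+(m,G)\,dz&\le C\iint\rho_m|G|_p|\T\phi|_{p'}\,dx\,dt\\
&\le C\Big(\int\ol G^{\,p}\,\V\rho_m\,dz\Big)^{1/p}\Big(\int\phi^{p'}\,\V\rho_m\,dz\Big)^{1/p'} .
\end{align*}
Both integrands on the last line vanish for $|z|\le R$, and the claim follows.
\end{proof}

\subsection{Gain of integrability.}

\begin{lemma}\label{lem:gain}
Let $h\ge0$ and $\alpha\in\{1,p\}$, and suppose that $\sup_{t\in I}\|h(t)\|_\alpha\le\delta$. Then
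\begin{equation}\label{g1}
\|\V Q^+(m,h)\|_2\le CA\,\delta^{1/3}\|h\|_S^{2/3}.
\end{equation}
If $\alpha=1$ and $h\le m$, then also
\begin{equation}\label{g2}
\|\V(m\rho_h)\|_2\le CA^{4/3}\delta^{2/3}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\beta=1/(3\alpha)\in(\frac29,\frac13]$ and
\[
\Big(\frac1r,\frac1k\Big)=\Big(\frac29+\beta,\frac49+\beta\Big),\qquad
\Big(\frac1{\tilde r},\frac1{\tilde k}\Big)=\Big(\frac49-\beta,\frac89-\beta\Big).
\]
H\"older's inequality, and \eqref{mnorm} with the decay $\jt^{-8/9}$, give respectively
\[
\|h\|_{L^{9/2}_tL^r_xL^k_v}\le\delta^{1/3}\|h\|_S^{2/3},\qquad
\|m\|_{L^{9/4}_tL^{\tilde r}_xL^{\tilde k}_v}\le CA .
\]
We have $1<k,\tilde k<2$, and
\[
\frac1k+\frac1{\tilde k}+\frac23=2,\qquad\frac1r+\frac1{\tilde r}+\frac13=1,\qquad\frac29+\frac49+\frac13=1 .
\]
Testing against $\T\phi\in S$ and using Lemma \ref{lem:young} proves \eqref{g1}.

For \eqref{g2}, note that
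\[
\|\rho_h(t)\|_{L^{3/2}_x}\le\delta^{2/3}\|\rho_m(t)\|_{L^\infty_x}^{1/3}\le C\delta^{2/3}A^{1/3}\jt^{-2/3},
\]
and that $|m|_3\le CA\jt^{-2/3}$. Hence
\[
\int m\rho_h\T\phi\,dz\le CA^{4/3}\delta^{2/3}\jt^{-4/3}\|\T\phi(t)\|_{L^3_xL^{3/2}_v}.
\]
Integrate in time, using $\jt^{-4/3}\in L^{3/2}_t$ and \eqref{str}.
\end{proof}

\section{Entropy}\label{sec:ent}

Let $f$ be the maximal solution, and put
\[
w=f-m,\qquad u=w_+,\qquad R=\kappa^{-1/12},\qquad B=\{|z|\le R\},\qquad\chi=1-\mathbf 1_B .
\]
Throughout this section $I=[0,T)$ with $T<\Tm$, and we assume
\begin{equation}\label{boot}
0<\kappa\le\varepsilon\Lambda^{-12},\qquad A\ge e^{-R^2},\qquad\|u\|_{S(I)}\le\eta_1 .
\end{equation}
Here $\varepsilon,\eta_1\in(0,1)$ are small constants which depend only on $p$. The constants $C$ below do not increase when $\varepsilon$ and $\eta_1$ are decreased. From \eqref{boot},
\begin{equation}\label{sizes}
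\Lambda\le\varepsilon^{1/12}R,\qquad Ae^{-R^2/2}\le C\kappa,\qquad\|f\|_{S(I)}+\|f_0\|_p\le C\Lambda .
\end{equation}

\subsection{The decomposition.}

\begin{lemma}\label{lem:split}
We can write $f=F+G$ on $I$, with $F,G\ge0$ and $\|\ol G\|_p\le C\kappa$, in such a way that along almost every characteristic
\begin{equation}\label{Feq}
\partial_tF^\#=\big(Q^+(F,F)-F\rho_F-F\rho_G+\Sigma\big)^\#,\qquad F(0)=\mathbf 1_Bf_0,
\end{equation}
where $\Sigma^\#=\mathbf 1_B\,Q^+(f+F,G)^\#$.
\end{lemma}
\begin{proof}
For $0\le G\le f$ define $\Psi(G)$ by
\[
\Psi(G)^\#(t)=\chi e^{-\int_0^t\rho_f^\#}f_0+\chi\int_0^te^{-\int_s^t\rho_f^\#}\big(Q^+(f,f)-Q^+(f-G,f-G)\big)^\#ds .
\]
This map preserves order, and $0\le\Psi(G)\le f$ because $f=\Phi_{f_0}(f)$. The iterates $\Psi^n(0)$ increase to a limit $G$, which is a fixed point by dominated convergence. Put $F=f-G$. By symmetry,
\[
Q^+(f,f)-Q^+(F,F)=Q^+(f+F,G).
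\]
Subtracting the equation for $G$ from that for $f$ gives \eqref{Feq}.

Since $f+F\le2m+2u$,
\[
\ol G\le\chi f_0+2\chi\V Q^+(m,G)+2\V Q^+(u,G).
\]
Also $\ol G=\chi\ol G\le\ol f\in L^p$. Lemma \ref{lem:far}, \eqref{bp} and \eqref{sizes} now give
\[
\|\ol G\|_p\le C\kappa+C(\varepsilon^{1/12}+\eta_1)\|\ol G\|_p ,
\]
and the last term can be absorbed.
\end{proof}

\subsection{The entropy inequality.}
Define
\[
\mathsf h(s,\mu)=s\log\frac s\mu-s+\mu,\qquad H(t)=\int\mathsf h(F^\#(t),m_0)\,dz .
\]
We use the elementary bounds
\begin{equation}\label{hbd}
(\sqrt s-\sqrt\mu)^2\le\mathsf h(s,\mu)\le|s-\mu|\max\big(1,\log(s/\mu)\big).
\end{equation}

\begin{lemma}\label{lem:ent}
For $t\in I$,
\[
H(t)\le H(0)+\int_I\int\big(\Sigma\log(1+F/m)+m\rho_G\big)\,dz\,ds .
\]
\end{lemma}
\begin{proof}
We first show that $F$ has moments of every order. The bounds in this step are only qualitative. Let
\[
W=1+|x-tv|^2+|v|^2,\qquad\omega_n=\min(n,W^j),
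\]
where $j\ge1$ is fixed. The function $W$ is constant along characteristics, and $W+W_*=W'+W_*'$ in every collision. Hence $\omega_n\le2^j(\omega_n'+\omega_{n*}')$, and
\[
\omega_nQ^+(F,F)\le2^{j+1}Q^+(f,\omega_nF).
\]
On $J=[t_0,t_1)\subset I$, equation \eqref{Feq} and \eqref{b2} give
\[
\|\ol{\omega_nF}_J\|_2\le\|\omega_nF(t_0)\|_2+(1+R^2)^j\|\V_I\Sigma\|_2+C2^j\|f\|_{S(J)}\|\ol{\omega_nF}_J\|_2 .
\]
The left side is finite, and $\V_I\Sigma\le\V_IQ^+(f,f)\in L^2$. The datum $F(0)$ is supported in $B$. Using a finite partition of $I$ which does not depend on $n$, and letting $n\to\infty$, we find that $(1+|z|^2)^j\ol F\in L^2$ for every $j$. In particular $\ol{WF}\in L^{4/3}$, so that $\rho_{WF}\in L^2(I\times\R^2)$ by \eqref{env}. Consequently
\begin{equation}\label{integr}
\int_I\int W\big(Q^+(F,F)+F\rho_F\big)\,dz\,dt\le3\int_I\int\rho_F\rho_{WF}\,dx\,dt<\infty .
\end{equation}

For $0<\epsilon<1$ put $\tilde F=F+\epsilon m$ and $\psi=\log(\tilde F/m)$. Along almost every characteristic,
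\begin{equation}\label{dh}
\partial_t\mathsf h(\tilde F^\#,m_0)=\psi^\#\big(Q^+(F,F)-F\rho_F-F\rho_G+\Sigma\big)^\# .
\end{equation}
We have $\Sigma\psi\le\Sigma\log(1+F/m)$ and $-F\psi\le F\log(m/F)\le m$. Moreover,
\[
|\psi^\#|\le C_{\epsilon,A}(1+|z|^2)+\ol f .
\]
By \eqref{integr} and the $L^2$ bounds of Lemma \ref{lem:apriori}, both $\psi Q^+(F,F)$ and $\psi F\rho_F$ are integrable on $I\times\R^4$. We may therefore use the collisional symmetries. From $m'm_*'=mm_*$, $\log y\le y-1$ and $F\le\tilde F$, we get
\begin{align*}
\int\psi\big(Q^+(F,F)-F\rho_F\big)dv
&=\frac1{4\pi}\iiint FF_*\log\frac{\tilde F'\tilde F_*'}{\tilde F\tilde F_*}\,d\sigma\,dv_*\,dv\\
&\le\frac1{4\pi}\iiint\big(\tilde F'\tilde F_*'-FF_*\big)\,d\sigma\,dv_*\,dv\\
&=\tfrac12\big((\rho_F+\epsilon\rho_m)^2-\rho_F^2\big).
\end{align*}
The last expression tends to zero in $L^1(I\times\R^2)$ as $\epsilon\to0$.

Integrate \eqref{dh}, insert these bounds, and let $\epsilon\to0$. At time $t$ we use Fatou's lemma. At time zero we use dominated convergence, since $F(0)\in L^2$ is supported in $B$.
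\end{proof}

\subsection{Closeness in weak norms.}

\begin{proposition}\label{prop:weak}
Under \eqref{boot},
\[
\sup_{t\in I}\big(\|F(t)-m(t)\|_1+\|G(t)\|_p\big)\le C\Lambda\kappa^{1/3}.
\]
\end{proposition}
\begin{proof}
On $B$ we have $m_0\ge e^{-2R^2}$, so that
\[
\log(1+F/m)^\#\le L:=3R^2+\log(1+\ol f)\qquad\text{on }I\times B .
\]
By Lemma \ref{lem:ent} and \eqref{hbd},
\begin{equation}\label{H}
H(t)\le\int\chi m_0\,dz+\int_B\big(|w(0)|+\V\Sigma\big)L\,dz+\int m_0\V\rho_G\,dz .
\end{equation}
The first term is at most $C\kappa$, by \eqref{sizes}. By \eqref{depth} and Lemma \ref{lem:split}, the third is at most
\[
A\|e^{-|z|^2/2}\|_{p'}\,\|e^{-|z|^2/2}\V\rho_G\|_p\le CA\kappa .
\]
For the second, \eqref{bp} gives
\[
\big\||w(0)|+\V\Sigma\big\|_p\le\kappa+C\|f\|_S\|\ol G\|_p\le C\Lambda\kappa .
\]
Recall that $\ol f\le f_0+\V Q^+(f,f)$. The function $\log(1+s)$ is subadditive, and is bounded by both $Cs^{p/p'}$ and $Cs^{2/p'}$. Since $p'>3$, we obtain from \eqref{b2} and \eqref{sizes}
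\[
\|L\|_{L^{p'}(B)}\le C\big(R^{2+4/p'}+\|f_0\|_p^{p/p'}+\|f\|_S^{4/p'}\big)\le CR^{10/3}.
\]
Thus \eqref{H} yields $H(t)\le C\Lambda\kappa R^{10/3}=C\Lambda\kappa^{13/18}$. Finally,
\[
|F-m|\le(\sqrt F-\sqrt m)^2+2\sqrt m\,|\sqrt F-\sqrt m| ,
\]
so by \eqref{hbd}
\[
\|F(t)-m(t)\|_1\le H(t)+2\big(\pi^2AH(t)\big)^{1/2}\le C\Lambda\kappa^{13/36}\le C\Lambda\kappa^{1/3}.
\]
The bound for $G$ is contained in Lemma \ref{lem:split}.
\end{proof}

\section{Proof of the main theorem: Part I}\label{sec:I}

The hypotheses and the conclusions are invariant under \eqref{scale}, so we may take $b=c=1$. If $\kappa=0$ then $f=m$. Otherwise we use the notation of Section \ref{sec:ent}, and put
\[
\nu=\Lambda^2\kappa^{1/6}\le\varepsilon^{1/6}.
\]

Suppose first that $A<e^{-R^2}$. Then $A\le C\kappa$, and $\|\T f_0\|_{S([0,\infty))}\le\gamma+C\kappa\le\eta$ for small $\varepsilon$. Lemma \ref{lem:local} gives a global solution with $\|f\|_S\le2\eta$ and
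\[
\|f(t)-m(t)\|_2\le\|f_0-m_0\|_2+2\|m_0\|_2+C(\gamma+\kappa)^2 .
\]
This implies \eqref{stab}.

Now let $A\ge e^{-R^2}$. For $T<\Tm$ put $U(T)=\|u\|_{S([0,T))}$. This is a continuous function which vanishes at $T=0$. Suppose that $U=U(T)\le\eta_1$, so that \eqref{boot} holds. Since $f\le m+u$ and $Q^+(m,m)=m\rho_m$,
\begin{align*}
\partial_tw^\#+\rho_f^\#w^\#&=\big(Q^+(f,f)-m\rho_f\big)^\#\\
&\le\big(2Q^+(m,u)+Q^+(u,u)+m\rho_{w_-}\big)^\# .
\end{align*}
Therefore
\begin{equation}\label{ubar}
\ol u\le u(0)+E,\qquad E=\V\big(2Q^+(m,u)+Q^+(u,u)+m\rho_{w_-}\big).
\end{equation}

Let $\delta=C\Lambda\kappa^{1/3}$ be the bound in Proposition \ref{prop:weak}. Write $u=u_1+u_2$, where $u_1=\min(u,|F-m|)$. Then $0\le u_2\le\min(u,G)$, so \eqref{g1} applies to $u_1$ with $\alpha=1$ and to $u_2$ with $\alpha=p$. Since $f\ge F$, we also have
\begin{equation}\label{wminus}
w_-\le\min(m,|F-m|),
\end{equation}
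so \eqref{g2} applies to $w_-$. Together with \eqref{b2}, these give
\[
\|E\|_2\le C\big(A\delta^{1/3}U^{2/3}+U^2+A^{4/3}\delta^{2/3}\big).
\]
By Young's inequality, $A\delta^{1/3}U^{2/3}\le U^2+A^{3/2}\delta^{1/2}$. Both $A^{3/2}\delta^{1/2}$ and $A^{4/3}\delta^{2/3}$ are at most $C\nu$. Hence
\begin{equation}\label{E}
\|E\|_2\le C(U^2+\nu).
\end{equation}
It follows from \eqref{ubar} and \eqref{str} that
\[
U\le\gamma+C_1U^2+C_1\nu .
\]

Decrease $\eta_1$ so that $C_1\eta_1\le1/2$, and then $\varepsilon$ so that $2\varepsilon+2C_1\varepsilon^{1/6}<\eta_1$. We have shown that $U(T)\le\eta_1$ implies
\[
U(T)\le2\gamma+2C_1\nu<\eta_1 .
\]
By continuity, this bound holds for all $T<\Tm$, and so $\|f\|_{S([0,\Tm))}\le C\Lambda$. By \eqref{wminus}, $\|w_-(t)\|_2\le(A\delta)^{1/2}\le C\nu$. Combining this with \eqref{ubar} and \eqref{E} proves \eqref{stab} on $[0,\Tm)$.

In both cases $\|f\|_{S([0,\Tm))}\le C\Lambda$. Theorem \ref{thm:wp}(2) shows that $f$ is global and scatters, and Proposition \ref{prop:lip} gives \eqref{lipM}. \qed

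\section{Proof of the main theorem: Part II}\label{sec:II}

We use the following result of \cite[Section 21]{CDP}: a $(*)$-solution with datum in $\mathcal S$ belongs to $C^1([0,T^*),\mathcal S)$. By Theorem \ref{thm:wp}(4), the maximal solution for any Schwartz datum therefore belongs to $C^1([0,\Tm),\mathcal S)$.

To reach $t=\infty$ we use the classical projective symmetry of the equation \cite{BI}, which is the analogue of the pseudo-conformal symmetry of the mass-critical Schr\"odinger equation. For $0\le s<1$ define $g(s,y,\xi)=f(t,x,v)$, where
\[
t=\frac s{1-s},\qquad x=\frac y{1-s},\qquad v=(1-s)\xi+y .
\]
Then
\begin{equation}\label{proj}
g^\#(s,y,\xi)=f^\#(t,y,\xi+y).
\end{equation}
The map $\xi\mapsto v$ is a dilation followed by a translation, so the gain and loss terms of $g$ are $(1-s)^{-2}$ times those of $f$. Since $dt/ds=(1-s)^{-2}$, the function $g$ solves \eqref{BE} along characteristics. Also
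\[
|g|_{3/2}^3=(1-s)^{-4}|f|_{3/2}^3,\qquad ds\,dy=(1-s)^4\,dt\,dx .
\]
Thus $\|g\|_{S([0,1))}=\|f\|_{S([0,\infty))}$, which is finite by Theorem \ref{thm:wp}(2).

So $g$ is a solution on $[0,1)$ with the Schwartz datum $f_0(y,\xi+y)$. By Theorem \ref{thm:wp}(2) again, its maximal time exceeds $1$. Hence $g^\#\in C^1([0,1],\mathcal S)$. Put $f_{+\infty}(x,v)=g^\#(1,x,v-x)$. The conclusion follows from \eqref{proj}, because $1-s=(1+t)^{-1}$. \qed

\section{Proof of the main theorem: Part III}\label{sec:III}

\subsection{The beams.}
Let $N$ be a large integer, $\ell=\log N$ and $D=\ell^{1/8}$. Write $x\wedge v=x_1v_2-x_2v_1$. Choose $\varphi\in C_c^\infty(\R^4)$, with $0\le\varphi\le1$, which equals $1$ on
\[
\{N\le|v|\le N^{3/2},\ \ |x\wedge v|\le D|v|,\ \ |x|\le2|v|\}
\]
and is supported in
\[
\{N/2<|v|<2N^{3/2},\ \ |x\wedge v|<2D|v|,\ \ |x|<4|v|\}.
\]
Put $g=\ell^{-5/6}|v|^{-2}\varphi$. For fixed $v$, the support in $x$ has area at most $32D|v|$. Hence
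\[
\|g\|_\alpha^\alpha\le C\ell^{-5\alpha/6}D\int_{N/2}^{2N^{3/2}}r^{2-2\alpha}\,dr\qquad(1\le\alpha\le2).
\]
In particular,
\begin{equation}\label{gn}
\|g\|_{3/2}^{3/2}\le C\ell^{-1/8},\qquad\|g\|_2\le CD^{1/2}N^{-1/2},\qquad\|g\|_p\le CD^{3/4}N^{3/8},
\end{equation}
where the last bound uses $\|g\|_p\le\|g\|_{4/3}+\|g\|_2$. Also $\|g\|_\infty\le4N^{-2}$. Thus $g\to0$ in $L^{3/2}\cap L^\infty$ as $N\to\infty$.

If $|x|\le D$, $0\le t\le1$ and $N\le|v|\le N^{3/2}$, then $\varphi(x-tv,v)=1$. Therefore
\begin{equation}\label{dense}
\rho_{\T g}(t,x)\ge\pi\ell^{1/6}\qquad(|x|\le D,\ 0\le t\le1).
\end{equation}

\subsection{Survival of the beams.}
Choose $0<T\le1$ so that $\|\T h_0\|_{S(I)}\le\eta/2$, where $I=[0,T)$. For large $N$, Lemma \ref{lem:local} gives a solution $f$ on $I$ with datum $h_0+g$, and
\[
\|f\|_{S(I)}\le2\eta,\qquad\|f\|_{Y(I)}\le C(\|h_0\|_p+\|g\|_p).
\]
Discarding the gain term, we have
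\[
f^\#\ge ge^{-\V\rho_f}\ge g-d,\qquad d=g\,\V\rho_f .
\]
By \eqref{depth} and \eqref{gn},
\[
\|d\|_p\le CD^{1/2}N^{-1/2}\big(\|h_0\|_p+D^{3/4}N^{3/8}\big)\longrightarrow0 .
\]
By \eqref{depth} again, $e^{-|z|^2}\V\rho_{\T d}\to0$ in $L^p$. We pass to a subsequence of $N$ along which $\V\rho_{\T d}\to0$ almost everywhere.

Now $\rho_f\ge\rho_{\T g}-\rho_{\T d}$. For fixed $z$, the segment $\{x+sv:0\le s\le1\}$ lies in the disc of radius $D$ once $N$ is large. So \eqref{dense} shows that, for almost every $z$ and every $t\in(0,T)$,
\begin{equation}\label{opaque}
\int_0^t\rho_f^\#(s,z)\,ds\ge\pi\ell^{1/6}t-\V\rho_{\T d}(z)\longrightarrow\infty .
\end{equation}

\subsection{Extinction.}
Define $h$ by $h^\#(t)=h_0\exp(-\int_0^t\rho_f^\#)$. Then $0\le h\le\T h_0$. By \eqref{opaque} and dominated convergence, $\|h\|_{S(I)}\to0$, and $\|h(\tau)\|_2\to0$ for each $\tau\in(0,T)$. Since $f=\Phi_{h_0+g}(f)$,
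\begin{equation}\label{fh}
f\le h+\T\big(g+\V Q^+(f,f)\big).
\end{equation}
Taking the $S(I)$ norm and using \eqref{b2} gives
\[
\|f\|_{S(I)}\le\|h\|_{S(I)}+C\|g\|_2+C\eta\|f\|_{S(I)} .
\]
Hence $\|f\|_{S(I)}\to0$. The function $h^\#$ is non-increasing in time, so \eqref{fh} also gives
\[
\sup_{\tau\le t<T}\|f(t)\|_2\le\|h(\tau)\|_2+\|g\|_2+C\|f\|_{S(I)}^2\longrightarrow0 .
\]
By Lemma \ref{lem:apriori}, the limit $f^\#(T)$ exists in $L^2\cap L^p$, and it obeys the same bound. For large $N$, Lemma \ref{lem:local} therefore applies on $[T,\infty)$. The solution is global and has finite $S$ norm, so it scatters, and
\[
\sup_{t\ge T}\|f(t)\|_2\le\|f(T)\|_2+C\|f(T)\|_2^2\longrightarrow0 .
\]
The functions $g$ along the chosen subsequence are the required $g_n$. \qed

\end{document}
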